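\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssat}{\mathrm{ssat}}

\title{Nearly tight bounds for the minimum degree of minimal multicolor Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the smallest minimum degree of a minimal $r$-color Ramsey graph for $K_{k+1}$ lies between $ck^2r^2/\log^2k$ and $Ck^2r^2\log^2r$ for all $k,r\ge2$. This proves a conjecture of Bamberg, Bishnoi and Lesgourgues and settles the exponents of both parameters. When $k\ge(\log r)^{2+\eps}$ we obtain the upper bound $O(k^2r^2)$, which disproves a conjecture of H\`an, R\"odl and Szab\'o and one of Attwa, Mattheus, Szab\'o and Verstraete. The constructions rest on a $K_{k+1}$-free graph with $O(k)$ vertices, a random half of which almost always contains a $K_k$.
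\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$r$-Ramsey} for a graph $H$ if a monochromatic copy of $H$ appears in every coloring of $E(G)$ with $r$ colors. It is \emph{$r$-Ramsey-minimal} for $H$ if, in addition, none of its proper subgraphs has this property. We write $s_r(H)$ for the least minimum degree of an $r$-Ramsey-minimal graph for $H$. This parameter goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}, who proved that $s_2(K_k)=(k-1)^2$.

Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} took up the case of many colors and showed that, for fixed $k$, the order of $s_r(K_k)$ is $r^2$ up to a power of $\log r$. Their bounds were sharpened by Guo and Warnke~\cite{GW} for triangles and by Attwa, Mattheus, Szab\'o and Verstraete~\cite{AMSV} for larger cliques. Very recently Dunn and Liebenau~\cite{DL}, building on work of Morris, Sahasrabudhe and Verstraete~\cite{MSV}, found the right power: if $r$ is large in terms of $k$, then
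\begin{equation}\label{eq:DL}
c_k\,r^2\log r\le s_r(K_k)\le 2^{88}k^6r^2\log r .
\end{equation}

For few colors, H\`an, R\"odl and Szab\'o~\cite{HRS} proved that
\begin{equation}\label{eq:HRS}
s_r(K_k)=O(k^2r^3\log^2k\log^3r)\qquad\text{when } r<k^2 .
\end{equation}
They conjectured \cite[Conjecture 2]{HRS} that some growing factor beside $k^2$ is needed already for three colors, that is, $s_3(K_k)/s_2(K_k)\to\infty$.

Less is known when both parameters grow. There are general upper bounds $O(k^3r^3\log^3k)$ \cite{FGLPS,BL} and $O(k^5r^{5/2})$ \cite{BBL}. Bamberg, Bishnoi and Lesgourgues~\cite{BBL} conjectured that $k^2r^2$ is always an upper bound, apart from logarithmic factors. The main theorem of \cite{AMSV} states that for large $k$ and $r$ with $k\le r\log^2r$,
\begin{equation}\label{eq:AMSV}
s_r(K_k)\le 2^{400}k^2r^{2+30/k}\log^{20}r\log^{20}k .
\end{equation}
This confirms the conjecture when $k$ is neither too large nor too small compared with $r$. The lower bounds are $\Omega(k^2r)$, due to Dam\'asdi et al.~\cite{Dam} and Tran~\cite{Tran}, and $\Omega(kr^2)$, proved in \cite{AMSV}. Finding the true exponents of $k$ and $r$ is singled out in \cite{AMSV} as the main open problem in this range.

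\subsection{Our results}

It is convenient to state the results for $K_{k+1}$. Logarithms are natural.

\subsubsection{Upper bounds}

Our first theorem removes all the extra factors from \eqref{eq:HRS} and \eqref{eq:AMSV} once $k$ exceeds a power of $\log r$. It puts no upper limit on $k$.

\begin{theorem}\label{thm:large}
For every $\eps>0$ there is a constant $C$ such that for all $k,r\ge2$ with $k\ge(\log r)^{2+\eps}$,
\[s_r(K_{k+1})\le Ck^2r^2 .\]
\end{theorem}

In particular $s_r(K_k)=\Theta(k^2)$ for every fixed $r\ge2$, so the conjecture of H\`an, R\"odl and Szab\'o is false. The second theorem covers all values of the parameters.

\begin{theorem}\label{thm:all}
For every $\eps>0$ there is a constant $C$ such that for all $k,r\ge2$,
\[s_r(K_{k+1})\le
\begin{cases}
Ck^2r^2\log r&\text{if } k\ge C\log r,\\
Ck^{5/2+\eps}r^2\log r&\text{otherwise.}
\end{cases}\]
In particular, $s_r(K_{k+1})=O(k^2r^2\log^2r)$ with an absolute implied constant.
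\end{theorem}

This proves the conjecture of Bamberg, Bishnoi and Lesgourgues in full. It improves \eqref{eq:AMSV} throughout its range and lowers the exponent of $k$ in \eqref{eq:DL} from $6$ to $5/2+\eps$.

\subsubsection{Lower bounds}

We complement these results with a lower bound in which both exponents equal $2$.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that for all $k,r\ge2$,
\[s_r(K_{k+1})\ge \frac{ck^2r^2}{\log^2k}.\]
\end{theorem}

So $s_r(K_{k+1})$ is determined up to a factor $O(\log^2k)$ in the range of Theorem~\ref{thm:large}, and up to a factor $O(\log^2k\log^2r)$ everywhere.

\subsubsection{Colored semisaturation numbers}

Let $\ssat_r(K_{k+1})$ be the least $n$ for which $K_n$ has an edge $r$-coloring such that every extension of it to $K_{n+1}$ creates a new monochromatic $K_{k+1}$ \cite{Dam}. It is known that $\ssat_r(K_{k+1})\le s_r(K_{k+1})$ \cite{Tran} and $\ssat_r(K_{k+1})\le4k^2r^2$ \cite{AMSV}. The proof of Theorem~\ref{thm:lower} shows that the second bound is nearly sharp.

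\begin{corollary}\label{cor:ssat}
For all $k,r\ge2$ we have $\ssat_r(K_{k+1})\ge ck^2r^2/\log^2k$.
\end{corollary}

Conjecture 1 of \cite{AMSV} asserts that $\ssat_r(K_{k+1})=o(s_r(K_{k+1}))$ as $k\to\infty$, for any $r=r(k)\ge3$. Since $\ssat_r(K_{k+1})=\Omega(k^2r)$ \cite{Dam}, Theorem~\ref{thm:large} refutes this for every fixed $r$.

\section{On the proof}

As in all earlier work, we use the reformulation of Fox et al.

\begin{definition}
A \emph{color pattern} is a sequence $G_1,\dots,G_r$ of pairwise edge-disjoint graphs on a common vertex set $V$. It is \emph{$K_{k+1}$-free} if every $G_i$ is. Given a coloring $V\to[r]$, a \emph{strongly monochromatic} $K_k$ is a copy of $K_k$ in some $G_i$ all of whose vertices have color $i$. Let $P_r(k)$ be the least order of a $K_{k+1}$-free color pattern in which every coloring $V\to[r]$ has a strongly monochromatic $K_k$.
\end{definition}

\begin{lemma}[{\cite[Theorem 1.5]{FGLPS}}]\label{lem:P}
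For all $k,r\ge2$ we have $s_r(K_{k+1})=P_r(k)$.
\end{lemma}

Let $\alpha_k(G)$ be the largest size of a vertex set spanning no $K_k$ in $G$. Some color class contains at least a $1/r$ fraction of the vertices. Hence $P_r(k)\le n$ whenever there is a $K_{k+1}$-free color pattern on $n$ vertices with $\alpha_k(G_i)<n/r$ for all $i$.

The usual way to build such a pattern, following Dudek and R\"odl~\cite{DR}, is to assign colors to the lines of a geometry and to place a random complete $k$-partite graph on each line. A set must then have about $k\log k$ points on a line before it is likely to meet all $k$ parts. We avoid this loss by placing on each line a random blow-up of a different graph.

\begin{definition}
Let $C_0\ge16$ be an integer and let $1\le h\le k$. A \emph{$(k,C_0,h)$-template} is a $K_{k+1}$-free graph $H$, at least half of whose vertices are isolated, with the following property. If $C_0k$ vertices of $H$ are drawn uniformly and independently, then with probability at least $1-e^{-h}$ some $k$ of them form a clique.
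\end{definition}

The upper bounds follow from three statements.

\begin{proposition}\label{prop:template}
For every $0<\gamma<1/2$ there is a $C_0$ such that a $(k,C_0,k^\gamma)$-template exists for every $k\ge2$.
\end{proposition}

\begin{proposition}\label{prop:plane}
For every $C_0$ there are $C_1,C_2$ such that the following holds for all $k,r\ge2$. If a $(k,C_0,h)$-template exists and $k\ge C_1\log r$, then
\[P_r(k)\le C_2k^2r^2\Bigl(1+\frac{\log r}{h}\Bigr).\]
\end{proposition}

\begin{proposition}\label{prop:random}
For all $C_0,C_1$ there is a $C_3$ such that the following holds for all $k,r\ge2$. If a $(k,C_0,h)$-template exists and $k\le C_1\log r$, then
\[P_r(k)\le C_3\,\frac{k^3r^2\log r}{h}.\]
\end{proposition}

Templates are related to the conjecture of Bollob\'as, Erd\H{o}s and Tuza that, in an $n$-vertex graph with linear clique number, $o(n)$ vertices suffice to meet all maximum cliques. The last step of our template construction uses an example that Alon~\cite{Alon} found in this context. A disproof of the conjecture has just been announced in \cite{BET}. We do not use it, but Section~\ref{sec:remarks} explains what counterexamples would add.

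The lower bound comes from a dichotomy for the sparsest graph in the pattern. Suppose that it has $k-1$ disjoint, nearly complete sets of a suitable size. Then these sets are nearly independent in some other color, and half of their union is $K_k$-free in that color. If it has no such sets, then it has few copies of $K_k$, and a random set is almost $K_k$-free.

We construct templates in Section~\ref{sec:template}. Sections~\ref{sec:plane} and~\ref{sec:random} contain the two packings, and Section~\ref{sec:main} derives Theorems~\ref{thm:large} and~\ref{thm:all}. Theorem~\ref{thm:lower} and Corollary~\ref{cor:ssat} are proved in Section~\ref{sec:lower}. Open problems are collected in Section~\ref{sec:remarks}.

\section{Templates}\label{sec:template}

Call a graph $X$ \emph{$(a,p,\rho)$-robust} if it is $K_{a+1}$-free and, when its vertices are deleted independently with probability $p$, a copy of $K_a$ survives with probability at least $1-\rho$. This property persists when $p$ decreases. We write $|X|$ for the number of vertices of $X$.

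The first lemma roughly squares the failure probability, while hardly changing the ratio between the order and the clique number.

\begin{lemma}\label{lem:amplify}
Let $q\ge t\ge2$ be integers and let $X$ be $(a,p+1/t,\rho)$-robust. Then there is a $\bigl((q^t+t-1)a,\;p,\;(2tq^t\rho)^2\bigr)$-robust graph with $(1+t/q)q^t|X|$ vertices.
\end{lemma}

\begin{proof}
Given a partition $V(X)=U_1\cup\dots\cup U_t$, call a set $S\subseteq V(X)$ \emph{good} if $S\setminus U_j$ contains a $K_a$ for every $j$. Let $S$ be the set that survives deletion with probability $p$. Suppose that each vertex also chooses its part uniformly at random. For fixed $j$, the vertices are then missing from $S\setminus U_j$ independently, each with probability at most $p+1/t$. By averaging, we can fix a partition for which $S$ is good with probability at least $1-t\rho$.

Take a copy $X_x$ of $X$ for each point $x$ of the grid $[q]^t$, and a copy $X_\ell$ for each of the $tq^{t-1}$ axis-parallel lines $\ell$. Join distinct copies as follows.
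\begin{itemize}
\item Any two point copies are completely joined.
\item Two line copies are completely joined if the lines meet. Otherwise there are no edges between them.
\item The copies $X_\ell$ and $X_x$ are completely joined, with one exception: if $x\in\ell$ and $\ell$ has direction $j$, there are no edges between $X_\ell$ and the part $U_j$ of $X_x$.
\end{itemize}

Consider a clique. It has at most $a$ vertices in each copy. The lines whose copies it meets intersect pairwise, so they have distinct directions. If there are at most $t-1$ of them, the clique meets at most $q^t+t-1$ copies. Suppose there are $t$. For each $i$, the lines of direction other than $i$ have the same constant $i$th coordinate $x_i$, so all $t$ lines pass through $x=(x_1,\dots,x_t)$. The clique then avoids every part of $X_x$, and again it meets at most $q^t+t-1$ copies. This bounds the clique number.

Now delete vertices with probability $p$. There are at most $2q^t$ copies, so with probability at least $1-(2q^t\cdot t\rho)^2$ the surviving set is good in all copies but at most one. In that case choose a point $x$ such that the exceptional copy, if there is one, is either $X_x$ or belongs to a line that misses $x$. Take a surviving $K_a$ from $X_\ell$ for each of the $t$ lines $\ell$ through $x$. Every point $y\ne x$ lies on at most one of these lines. Take a surviving $K_a$ from $X_y$, avoiding $U_j$ if $y$ lies on the line of direction $j$ through $x$. Together these form a clique of order $(q^t+t-1)a$.
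\end{proof}

\begin{lemma}\label{lem:iterate}
There is a constant $d$ such that for every integer $i\ge0$ there is an $(a_i,1/2,\exp(-2^i))$-robust graph $X_i$ with $|X_i|\le2da_i$, where $\log a_i=O(i^4)$.
\end{lemma}

\begin{proof}
For $j\ge0$ put
\[t_j=(j+5)^2,\qquad q_j=t_j^2,\qquad M_j=2t_jq_j^{t_j},\qquad p_j=\frac12+\sum_{j'\ge j}\frac1{t_{j'}} .\]
Then $\sum_j1/t_j<1/4$ and $\log M_j=O((j+1)^3)$. Choose an integer $d$ with
\[d\log(4/3)\ge1+\sum_{j\ge0}2^{-j}\log M_j ,\]
and let $X_0$ be the edgeless graph on $d$ vertices. It is $(a_0,p_0,\rho_0)$-robust with $a_0=1$ and $\rho_0=(3/4)^d$. Applying Lemma~\ref{lem:amplify} with $t_j,q_j$ for $j=0,1,\dots$ gives $(a_i,p_i,\rho_i)$-robust graphs $X_i$ with $\rho_{i+1}=(M_i\rho_i)^2$. Hence
\[2^{-i}\log(1/\rho_i)=\log(1/\rho_0)-\sum_{j<i}2^{-j}\log M_j\ge1 .\]
Finally, $a_i\le\prod_{j<i}M_j$ and $|X_i|/a_i\le d\prod_j(1+1/t_j)\le2d$.
\end{proof}

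It remains to lower the failure probability further and to reach every clique number. For the first purpose we substitute $X_i$ into the complement of the shift graph used by Alon \cite[Theorem 1.3]{Alon}.

\begin{proof}[Proof of Proposition~\ref{prop:template}]
For bounded $k$ we can take $K_k$ together with $k$ isolated vertices, provided $C_0$ is large. So let $k$ be large. Take the least $i$ with $2^i\ge\log(64k)$, and put $X=X_i$ and $a=a_i$. Then $X$ is $(a,1/2,1/(64k))$-robust and $a=k^{o(1)}$. Let
\[m=\lfloor\sqrt{k/a}\rfloor=k^{1/2-o(1)} .\]

Take a copy $X_{xy}$ of $X$ for each ordered pair of distinct elements $x,y\in[2m]$. Join distinct copies $X_{xy}$ and $X_{x'y'}$ completely if $y\ne x'$ and $x\ne y'$, and put no edges between them otherwise. Among the copies that a clique meets, no element occurs both as a first and as a second index. So there are at most $m^2$ such copies, and the clique number is at most $m^2a$.

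Delete vertices with probability $1/2$, and call $x$ \emph{bad} if no $K_a$ survives in $X_{xy}$ for some $y$. The elements are bad independently, each with probability at most $2m/(64k)\le1/32$. So with probability at least $1-4^m32^{-m}=1-8^{-m}$ there is a set $S$ of $m$ elements none of which is bad. The copies $X_{xy}$ with $x\in S$ and $y\notin S$ then supply a clique of order $m^2a$.

Let $j=k-m^2a$, so that $0\le j\le3ma$. Join our graph completely to a complete $j$-partite graph with parts of size $3m$. The result is $(k,1/2,(k+1)8^{-m})$-robust and has $N\le(8d+9)k$ vertices. Let $H$ be obtained from it by adding $N$ isolated vertices.

Let $f(s)$ be the probability that $s$ independent uniform vertices of $H$ contain no $K_k$. This is nonincreasing in $s$. If the number of draws is a Poisson variable $Z$ of mean $2N$, then the vertices are missed independently with probability $1/e<1/2$. Since $\Pr(Z\le4N)\ge1/2$, we get
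\[f(4N)\le2\,\mathbb{E}f(Z)\le2(k+1)8^{-m}\le\exp(-k^\gamma).\]
Thus any $C_0\ge4(8d+9)$ works for large $k$.
\end{proof}

\section{Packing I: Finite Geometry}\label{sec:plane}

When $k\ge C_1\log r$, we can take the lines from an affine plane, and no edges have to be deleted.

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $H$ be the template, and put
\[u=C_0k,\qquad L=2ur,\qquad D=\Bigl\lceil\frac{6u\log r}{h}\Bigr\rceil,\qquad p_0=2C_0r\max\{k,100D\}.\]
Choose a prime $p\in[p_0,2p_0]$. Then $p\ge L$, $p\ge rD$ and $DL/p\le k/100$. Since $k\ge C_1\log r\ge C_1\log2$, a large choice of $C_1$ ensures that $k$ is large, $D\le k^2$ and $p\le e^{k/100}$.

Fix disjoint sets $S_1,\dots,S_r\subseteq\F_p$ of size $D$. A line of $\F_p^2$ has \emph{color} $i$ if its slope is in $S_i$. Our vertex set is $V=I\times\F_p$, where $I\subseteq\F_p$ has size $L$. Its size
\[n=Lp=O\bigl(kr^2(k+D)\bigr)\]
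is within the claimed bound. We choose $I$ so that the following holds.
\begin{itemize}
\item[$(*)$] If $\ell$ has color $i$ and $v\notin\ell$, then fewer than $k/2$ points of $\ell\cap V$ are joined to $v$ by a line of color $i$.
\end{itemize}
To see that this is possible, take $I$ uniformly at random and put $s=\lceil k/2\rceil$. The lines of color $i$ through $v$ meet $\ell$ in fewer than $D$ points, and these have distinct first coordinates. So a given pair $(\ell,v)$ violates $(*)$ with probability at most
\[\binom Ds\Bigl(\frac Lp\Bigr)^s\le\Bigl(\frac{2e}{100}\Bigr)^{s}\le e^{-k}.\]
There are at most $p^4<e^k$ such pairs.

For each colored line $\ell$ and each $x\in\ell\cap V$, choose a label $f_\ell(x)\in V(H)$ uniformly and independently. Two points $x,y\in V$ are adjacent in $G_i$ if the line $\ell$ through them has color $i$ and $f_\ell(x)f_\ell(y)\in E(H)$. The graphs $G_i$ are edge-disjoint.

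\emph{Large sets contain $K_k$.} Fix $i$ and a set $A\subseteq V$ of size $n/r=2up$. For each slope in $S_i$, the $p$ lines with that slope contain at least $|A|/u-p=p$ disjoint collinear $u$-subsets of $A$. The labels on all these subsets are independent. So $G_i[A]$ is $K_k$-free with probability at most $e^{-hDp}\le r^{-6up}$. There are at most $r(er)^{2up}\le r^{5up+1}$ choices of $i$ and $A$. Hence, with probability greater than $1/2$, we have $\alpha_k(G_i)<n/r$ for all $i$.

\emph{There is no $K_{k+1}$.} The labels of a collinear clique form a clique of $H$, so such a clique has at most $k$ vertices. Call $Q\subseteq V$ a \emph{candidate} if $|Q|=k+1$, $Q$ is not collinear, and all lines spanned by $Q$ have the same color. Fix this color and three non-collinear points of $Q$. Every other point of $Q$ is the intersection of two lines of that color through two of the three points. So there are at most $rn^3(3D^2)^k=e^{O(k\log k)}$ candidates.

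Let $Q$ be a candidate, and let $\ell$ be a line containing the largest number $b$ of its points. By $(*)$ we have $b<k/2$, so more than $k/2$ points of $Q$ lie off $\ell$. Each such point $x$ lies on at least $\max\{b,k/b\}\ge\sqrt k$ lines spanned by $Q$. If $Q$ is a clique, then the label of $x$ on each of these lines is a non-isolated vertex of $H$. Thus $Q$ is a clique with probability at most $2^{-k^{3/2}/2}$. As $k$ is large, with probability greater than $1/2$ no candidate is a clique.

Some choice of labels has both properties, and so $P_r(k)\le n$.
\end{proof}

\section{Packing II: Probability}\label{sec:random}

For smaller $k$ we can no longer guarantee $(*)$, and edges must be deleted. We follow the scheme of Morris, Sahasrabudhe and Verstraete~\cite{MSV}, which overlays two blow-ups as in the work of Hefty, Horn, King and Pfender~\cite{HHKP}, and which Dunn and Liebenau~\cite{DL} extended to many colors. The deletion rule and the outlines of Claims~\ref{cl:free}--\ref{cl:clique} come from \cite{MSV,DL}. Our gain over \eqref{eq:DL} has two sources. We use templates, and we let the forbidden pairs have density about $1/k$ instead of $1/k^2$. (For a single graph, it is remarked in \cite{MSV} that their bound $\alpha_k=O(k^3\sqrt{n\log n})$ can be improved to $O(k^{3/2}\sqrt{\log k}\sqrt{n\log n})$.)

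We use the Chernoff bound in the following forms. A binomial variable $Z$ of mean $\mu$ satisfies $\Pr(Z\ge2\mu)\le e^{-\mu/3}$ and $\Pr(Z\le\mu/2)\le e^{-\mu/8}$. If its mean is at most $\mu$, then $\Pr(Z\ge x)\le(e\mu/x)^x$ for all $x\ge\mu$.

\begin{lemma}\label{lem:sparse}
Consider a random bipartite graph with parts of size at most $r^3$ and edge probability $\xi$. With probability $1-o(1)$ as $r\to\infty$, the following hold for every subset $T$ of either part with $\xi|T|\le r^{-1/5}$.
\begin{enumerate}
\item[(a)] Every subset $T'$ of the other part satisfies $e(T,T')\le50\max\{|T|,|T'|\}$.
\item[(b)] The vertices with more than $50$ neighbors in $T$ send at most $50|T|$ edges to $T$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $r^{7s}$ pairs with $\max\{|T|,|T'|\}=s\ge1$. For each, $e(T,T')$ has mean at most $sr^{-1/5}$, so it exceeds $50s$ with probability at most $r^{-10s}$. Summing over $s$ gives (a). For (b), apply (a) to the set $T'$ of these vertices. If $T'$ is nonempty then $e(T,T')>50|T'|$, so the maximum in (a) must be $|T|$.
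\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Let $H$ be the template and put $u=C_0k$. Let $\Lambda$ be a large constant depending on $C_0$. The constants in $O(\cdot)$ below depend only on $C_0$, and not on $\Lambda$. We may assume that $r$ is large in terms of $C_0$, $C_1$ and $\Lambda$, since this excludes only finitely many pairs $(k,r)$. Put
\[a=\Bigl\lceil\frac{\Lambda k^3r\log r}{h}\Bigr\rceil,\quad
\theta=\frac{8u}{a},\quad
m=\Bigl\lceil\frac{10a\log r}{h}\Bigr\rceil,\quad
W=\lceil r^{1/4}\rceil,\quad
N=\Bigl\lceil\frac{200ar}{W}\Bigr\rceil,\]
and let $D=\theta m$, $L=\theta N$ and $b=2\lceil a/W\rceil$. Since $1\le h\le k\le C_1\log r$, we have
\[k,D=r^{o(1)},\qquad a,m,1/\theta=r^{1+o(1)},\qquad N=r^{7/4+o(1)},\qquad L,b=r^{3/4+o(1)} .\]
Moreover $80\log r\le D\le81u(\log r)/h$ and $L/b\le101\theta r$. Therefore
\begin{equation}\label{eq:small}
rD\theta+\frac{DL}{b}+r^{-1/5}D^2=O\Bigl(\frac1{\Lambda k}\Bigr).
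\end{equation}

\emph{The vertices.} Take a random bipartite graph with parts $Y_1,Y_2$ of size $N$ and edge probability $W/(2N)$. With probability $1-o(1)$ it satisfies Lemma~\ref{lem:sparse}, has maximum degree at most $W$, and has more than $50ar$ edges. Fix such a graph and let $V$ be its edge set. Then $n=|V|$ satisfies $50ar<n\le201ar$, which is within the claimed bound. Let $\pi_\sigma\colon V\to Y_\sigma$, for $\sigma=1,2$, be the two endpoint maps.

Call a set $A\subseteq V$ \emph{spread} if $|A|=a$ and $\pi_1$ or $\pi_2$ is injective on $A$. By Lemma~\ref{lem:sparse}(a), a subset of $V$ whose two projections have size at most $a$ has at most $50a$ elements. So every set of at least $n/r$ vertices contains a spread set. It therefore suffices to find a $K_{k+1}$-free color pattern on $V$ in which every spread set contains a $K_k$ of every $G_i$.

\emph{The edges.} For each $i\in[r]$ and $\sigma\in\{1,2\}$, choose $m$ independent random subsets of $Y_\sigma$, each containing every point independently with probability $\theta$. We call them \emph{lines of color $i$}. Let $\cL$ be the indexed family of all $2rm$ lines. A line $\ell\subseteq Y_\sigma$ \emph{covers} $x\in V$ if $\pi_\sigma(x)\in\ell$. Whenever $\ell$ covers $x$, choose an independent uniform label $f_\ell(x)\in V(H)$.

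For $\cJ\subseteq\cL$, call two points of the same $Y_\sigma$, possibly equal, \emph{$(i,\cJ)$-linked} if
\begin{itemize}
\item some line of $\cJ$ contains both, or
\item they lie respectively on two distinct intersecting lines of $\cJ$, both of color $i$.
\end{itemize}
Let $F_i(\cJ)$ be the graph on $V$ in which distinct $x,y$ are adjacent if $\pi_\sigma(x)$ and $\pi_\sigma(y)$ are $(i,\cJ)$-linked for some $\sigma$. We put $xy$ in $G_i$ if some line $\ell$ of color $i$ covers $x$ and $y$ and satisfies
\[f_\ell(x)f_\ell(y)\in E(H)\qquad\text{and}\qquad xy\notin F_i(\cL\setminus\{\ell\}).\]

\begin{claim}\label{cl:free}
The graphs $G_1,\dots,G_r$ form a $K_{k+1}$-free color pattern.
\end{claim}

\begin{proof}
The two ends of an edge of $G_i$ are covered by exactly one common line, so the graphs are edge-disjoint. Consider a triangle in $G_i$. If two of its edges have the same line, then that line covers all three vertices and is also the line of the third edge. If the three lines are distinct, then two of them lie in the same $Y_\sigma$. These two intersect, so the edge belonging to the third line $\ell$ is in $F_i(\cL\setminus\{\ell\})$, a contradiction. Hence all edges of any clique have the same line $\ell$, and $f_\ell$ maps the clique to a clique of $H$ of the same order.
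\end{proof}

Let $\cE$ be the event that the following four statements hold for $\sigma=1,2$.
\begin{enumerate}
\item[(E1)] Every line has at most $2L$ points, and every point is on at most $2D$ lines of each color.
\item[(E2)] The incidence graph between $Y_\sigma$ and its $rm$ lines satisfies Lemma~\ref{lem:sparse} with $\xi=\theta$.
\item[(E3)] For every $B\subseteq Y_\sigma$ with $|B|\le b$, at most $6rD\theta b^2$ lines contain two or more points of $B$.
\item[(E4)] Let $T,T'$ be sets of lines in $Y_\sigma$, all of one color, with $1\le|T|\le|T'|$. Then at most $r^{-1/5}|T||T'|+200|T'|$ points lie on a line of $T$ and on a different line of $T'$.
\end{enumerate}
We check that $\Pr(\cE)=1-o(1)$. For (E1) and (E2) use the Chernoff bound and Lemma~\ref{lem:sparse}. The count in (E3) is binomial with mean at most $\mu=rD\theta b^2=r^{3/2+o(1)}$. It exceeds $6\mu$ with probability at most $e^{-\mu}$, and there are only $\exp(r^{3/4+o(1)})$ sets $B$. The count in (E4) is binomial with mean at most $\theta^2N|T||T'|=r^{-1/4+o(1)}|T||T'|$. It exceeds the stated bound with probability at most $(r^{-1/25})^{200|T'|}=r^{-8|T'|}$, and there are at most $r^{4s}$ pairs $T,T'$ with $|T'|=s$.

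\begin{claim}\label{cl:linked}
There is a number $M=O(a^2/(\Lambda k))$ such that, whenever $\cE$ holds, every set $A\subseteq V$ of size $a$ spans at most $M$ edges of each $F_i(\cL)$.
\end{claim}

\begin{proof}
Fix $i$ and $\sigma$. We first show that any $B\subseteq Y_\sigma$ with $|B|\le b$ contains $O(b^2/(\Lambda k))$ pairs of distinct $(i,\cL)$-linked points. Write $b_\ell=|B\cap\ell|$. By (E2),
\begin{equation}\label{eq:heavy}
\sum_{\ell:\,b_\ell>50}b_\ell\le50b .
\end{equation}
Together with (E1) and (E3), this shows that $O(rD\theta b^2+Lb)$ pairs of $B$ lie on a common line.

For sets $T,T'$ of lines of color $i$ in $Y_\sigma$, let $I(T,T')$ count the pairs of distinct intersecting lines in $T\times T'$. If $|T|\le|T'|\le2Db$, then
\begin{equation}\label{eq:I}
I(T,T')=O\bigl(D|T|+|T'|+r^{-1/5}|T||T'|\bigr).
\end{equation}
Indeed, a point on $t$ lines of $T$ and $t'$ lines of $T'$ accounts for at most $tt'$ pairs. Since $2Db\theta\le r^{-1/5}$, (E2) applies to both $T$ and $T'$. The points with $t>50$ therefore account for at most $2D\cdot50|T|$ pairs, and those with $t\le50<t'$ for at most $2500|T'|$. Any other point accounts for at most $2500$ pairs, and for none unless it is counted in (E4). This proves \eqref{eq:I}.

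For $1\le s\le2L$, let $T_s$ be the set of lines of color $i$ with $b_\ell\ge s$. These sets are nested, and $\sum_s|T_s|\le2Db$ by (E1). Using \eqref{eq:heavy} and $D\le L$, we get
\[\sum_{s,s'}\min\{|T_s|,|T_{s'}|\}=\sum_{\ell\in T_1}b_\ell^2=O(Lb),\qquad
\sum_{s,s'}\max\{|T_s|,|T_{s'}|\}\le8LDb .\]
A pair of lines $(\ell,\ell')$ belongs to $T_s\times T_{s'}$ for exactly $b_\ell b_{\ell'}$ choices of $(s,s')$. So the number of pairs of $B$ linked through two intersecting lines is at most
\[\sum_{s,s'}I(T_s,T_{s'})=O\bigl(DLb+r^{-1/5}D^2b^2\bigr).\]
By \eqref{eq:small}, $B$ contains $O(b^2/(\Lambda k))$ linked pairs in all.

Now list the elements of $A$ so that each fiber of $\pi_\sigma$ is consecutive, and deal them cyclically into $W$ classes. Each class has at most $b/2$ elements. Fibers have size at most $W$, so $\pi_\sigma$ is injective on each class. Apply the bound just proved to the projection of the union of any two classes, noting that a pair of distinct points has at most four preimages there. At most $Wa$ pairs of $A$ have equal projections. Hence the number of pairs of $A$ whose projections to $Y_\sigma$ are linked is at most
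\[Wa+4W^2\cdot O\Bigl(\frac{b^2}{\Lambda k}\Bigr)=O\Bigl(\frac{a^2}{\Lambda k}\Bigr).\]
Summing over $\sigma=1,2$ proves the claim.
\end{proof}

Since $M\theta^2/u=O(1/\Lambda)$, we can fix $\Lambda$ so large that $32eM\theta^2/u\le e^{-8}$.

\begin{claim}\label{cl:clique}
For each $i$ and each spread set $A$, the probability that $\cE$ holds and $G_i[A]$ is $K_k$-free is at most $2e^{-hm/2}$.
\end{claim}

\begin{proof}
Let $\pi_\sigma$ be injective on $A$, and let $\cM$ consist of the $m$ lines of color $i$ in $Y_\sigma$. For $\ell\in\cM$, let $A_\ell$ be the set of vertices of $A$ covered by $\ell$. The events $x\in A_\ell$ are mutually independent and have probability $\theta$. Call $\ell$ \emph{short} if $|A_\ell|<3u$, and \emph{spoiled} if $A_\ell$ contains a matching of $u$ edges of $F_i(\cL\setminus\{\ell\})$.

As $\mathbb{E}|A_\ell|=8u$, each line is short with probability at most $e^{-u}$. So the probability that at least $m/4$ lines are short is at most $2^me^{-um/4}$.

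Suppose that at least $m/4$ lines are spoiled, and fix a matching for each. Every edge in the matching of $\ell$ is witnessed by one or two lines other than $\ell$. A uniformly random set $\cJ\subseteq\cM$ contains $\ell$ and avoids these witnesses with probability at least $1/8$. Hence, with $s=\lceil um/32\rceil$, some $\cJ\subseteq\cM$ has the following property.
\begin{itemize}
\item[$(**)$] There are $s$ pairs $(\ell,g)$, where $\ell\in\cJ$ and $g\subseteq A_\ell$ is an edge of $F_i(\cL\setminus\cJ)$, such that edges paired with the same line are disjoint.
\end{itemize}
Fix $\cJ$ and expose the lines outside it. If $A$ spans more than $M$ edges of $F_i(\cL\setminus\cJ)\subseteq F_i(\cL)$, then $\cE$ fails by Claim~\ref{cl:linked}. Otherwise $(**)$ has conditional probability at most
\[\binom{\lfloor mM\rfloor}{s}\theta^{2s}\le\Bigl(\frac{32eM\theta^2}{u}\Bigr)^s\le e^{-um/4}.\]
There are $2^m$ choices of $\cJ$. So the probability that $\cE$ holds and more than $m/2$ lines are short or spoiled is at most $2^{m+1}e^{-um/4}$. This is at most $e^{-hm/2}$, because $u\ge16k$ and $h\le k$.

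Suppose that $\ell$ is neither short nor spoiled. Removing the vertices of a maximal matching from $A_\ell$ leaves at least $u$ vertices that span no edge of $F_i(\cL\setminus\{\ell\})$. Their labels produce a $K_k$ in $G_i[A]$ with probability at least $1-e^{-h}$. Given the lines, these events are independent for different $\ell$. If there are at least $m/2$ such lines, then all of them fail with probability at most $e^{-hm/2}$.
\end{proof}

There are at most $rn^a\le r^{3a+1}$ choices of $i$ and $A$, while $e^{-hm/2}\le r^{-5a}$. So with probability $1-o(1)$, every spread set contains a $K_k$ of every $G_i$. Together with Claim~\ref{cl:free}, this gives $P_r(k)\le n$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

By Lemma~\ref{lem:P} it suffices to bound $P_r(k)$. Given $\gamma$, we take $C_0$ and $h=k^\gamma$ from Proposition~\ref{prop:template}, and then $C_1,C_2,C_3$ from Propositions~\ref{prop:plane} and~\ref{prop:random}.

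\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $\gamma=1/(2+\eps)$, so that $\log r\le h$. If $k\ge C_1\log r$, then Proposition~\ref{prop:plane} gives $P_r(k)\le2C_2k^2r^2$. Otherwise $k<C_1k^\gamma$, so both $k$ and $r$ are bounded in terms of $\eps$. These finitely many cases are absorbed into $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We may assume that $\eps<1/2$. Take $\gamma=1/2-\eps$. If $k\ge C_1\log r$, then Proposition~\ref{prop:plane} gives $P_r(k)=O(k^2r^2\log r)$. Otherwise Proposition~\ref{prop:random} gives $P_r(k)\le C_3k^{5/2+\eps}r^2\log r$. The two bounds follow for any sufficiently large $C\ge C_1$. For the last assertion take $\eps=1/4$, and note that $k^{3/4}=O(\log r)$ in the second case.
\end{proof}

\section{Lower Bound}\label{sec:lower}

The color patterns in this section need not be $K_{k+1}$-free. Let $c>0$ be a sufficiently small absolute constant, and put $\kappa=ck^2/\log^2k$.

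\begin{lemma}\label{lem:step}
Let $k\ge2$ and $r\ge80$. Every color pattern $G_1,\dots,G_r$ on $n\le\kappa r^2$ vertices satisfies $\alpha_k(G_i)\ge2n/r$ for some $i$.
\end{lemma}

\begin{proof}
We may assume that $n\ge k$ and that $G_r$ has the fewest edges, so its average degree is at most $n/r$. If $\kappa\le1/4$, then Tur\'an's theorem gives an independent set in $G_r$ of size at least $n/(1+n/r)\ge2n/r$. So assume $\kappa>1/4$. Since $c$ is small, $k$ is then large. Put
\[\delta=\frac{\log^2k}{k},\qquad L=\Bigl\lceil\frac{10n}{kr}\Bigr\rceil .\]
Call a set of $L$ vertices \emph{dense} if at most $\delta\binom L2$ of its pairs are non-edges of $G_r$.

\medskip\noindent\emph{Case 1: there are $k-1$ disjoint dense sets.}
For some $i<r$, at most $(k-1)\delta\binom L2/(r-1)$ edges of $G_i$ lie inside these sets. On the union of the sets, these edges form a graph of average degree at most
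\[\frac{\delta(L-1)}{r-1}\le\frac{20\delta n}{kr^2}\le20c\le1 .\]
By Tur\'an's theorem, this graph has an independent set of size at least $(k-1)L/2\ge2n/r$. That set is a union of $k-1$ independent sets of $G_i$, so it contains no $K_k$ of $G_i$.

\medskip\noindent\emph{Case 2: there are no $k-1$ disjoint dense sets.}
Then $L\ge2$, and so $L\le20n/(kr)$. From now on we work in $G_r$. Remove a maximal family of disjoint dense sets, which has at most $20n/r\le n/4$ vertices. Remove also the at most $n/4$ vertices of degree greater than $4n/r$. The remaining set $U$ has at least $n/2$ vertices, each of degree less than $kL$, and contains no dense set. By averaging, every $S\subseteq U$ with $|S|\ge L$ has more than $\delta\binom{|S|}2$ non-edges. So it has a vertex with at most $(1-\delta)|S|$ neighbors in $S$. Fix such a vertex $w(S)$ for each $S$.

We count the copies of $K_k$ in $U$ through a given vertex $v$ by the method of Kleitman and Winston~\cite{KW}. Given such a copy $Q$, start with $S=N(v)\cap U$ and $T=\emptyset$. While $|S|\ge L$, let $w=w(S)$. If $w\notin Q$, delete $w$ from $S$. If $w\in Q$, add $w$ to $T$ and replace $S$ by $S\cap N(w)$. Throughout, $Q\setminus\{v\}\subseteq T\cup S$.

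Let $t=\lceil k/\log k\rceil$. Since $(1-\delta)^t\le1/k$, the process ends with $|T|\le t$ and $|S|<L$. It can be replayed from the final set $T$, so $T$ determines the final set $S$. Hence the number of copies through $v$ is at most
\[\sum_{s=0}^t\binom{kL}{s}\binom{L}{k-1-s}
\le\frac{k^t(2L)^{k-1}}{(k-1)!}
\le\Bigl(\frac{41L}{k-1}\Bigr)^{k-1},\]
where we used $k^t\le ke^k\le e^{2(k-1)}$ and $2e^3<41$.

Keep each vertex of $U$ independently with probability $p=8/r$. We have
\[\frac{41pL}{k-1}\le\frac{41\cdot320\,n}{k^2r^2}\le\frac12 ,\]
so the expected number of surviving copies of $K_k$ is at most $p|U|/2$. Deleting one vertex from each copy gives $\alpha_k(G_r)\ge p|U|/2\ge2n/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:ssat}]
We show by induction on $r\ge2$ that every color pattern $G_1,\dots,G_r$ on $n\le\kappa r^2$ vertices has a vertex coloring with no strongly monochromatic $K_k$.

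If $r<80$, then $n<k^2$ because $c$ is small, and the two-color argument of \cite{BEL} applies. A maximal family of disjoint copies of $K_k$ in $G_1$ has at most $k-1$ members, each of them independent in $G_2$. Give their vertices color $2$ and all other vertices color $1$.

If $r\ge80$, take the index $i$ and the $K_k$-free set provided by Lemma~\ref{lem:step}, and give that set color $i$. At most $\kappa r^2(1-2/r)\le\kappa(r-1)^2$ vertices remain. By induction they can be colored with the other $r-1$ colors.

It follows that $P_r(k)>\kappa r^2$, which gives Theorem~\ref{thm:lower}. For the corollary, regard an edge $r$-coloring of $K_n$ with $n\le\kappa r^2$ as a color pattern, and take a vertex coloring as above. Join a new vertex to each old vertex $v$ by an edge with the color of $v$. This creates no new monochromatic $K_{k+1}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

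$\bullet$ {\bf The remaining logarithms.} For $k\ge(\log r)^{2+\eps}$ we now have
\[\frac{ck^2r^2}{\min\{r,\log^2k\}}\le s_r(K_{k+1})\le Ck^2r^2 ,\]
by Theorems~\ref{thm:large} and~\ref{thm:lower} and the bound $\Omega(k^2r)$. We have not been able to decide whether the upper bound is sharp when $r\to\infty$. The same question is open for $\ssat_r(K_{k+1})$.

\medskip\noindent
$\bullet$ {\bf Stronger templates.} We prove $s_r(K_{k+1})=O(k^2r^2\log r)$ for bounded $k$ and for $k\ge C\log r$, but in between we lose a factor $k^{1/2+\eps}$. This loss comes only from the template. Suppose that a graph has clique number $k$ and $N=O(k)$ vertices, and that every set meeting all its copies of $K_k$ has at least $\eta N$ vertices, where $\eta>0$ is fixed. Such graphs, for unbounded $k$, are exactly the counterexamples to the Bollob\'as--Erd\H{o}s--Tuza conjecture; see \cite{Alon,BET}. Add $N$ isolated vertices. If $u$ random vertices contain no $K_k$, then they miss a set that meets all copies, and this has probability at most $2^Ne^{-\eta u/2}$. So the graph is a $(k,O(1),k)$-template. For every $k$ that admits such a graph, Propositions~\ref{prop:plane} and~\ref{prop:random} give $s_r(K_{k+1})=O(k^2r^2\log r)$ for all $r$, and $s_r(K_{k+1})=O(k^2r^2)$ whenever $k\ge C\log r$.

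\medskip\noindent
$\bullet$ {\bf Random induced subgraphs.} Friedgut, Kalai and Kindler~\cite[Conjecture 2.9]{FKK} conjectured that in an $n$-vertex graph with independence number $\alpha n$, a uniformly random vertex subset has expected independence number at most $(\alpha-\eps(\alpha))n$, for some $\eps(\alpha)>0$. Lemma~\ref{lem:iterate} gives a short disproof: pad $X_i$ with isolated vertices to order $2da_i$ and take the complement. Suitable blow-ups of counterexamples to the Bollob\'as--Erd\H{o}s--Tuza conjecture also disprove it, so we claim no priority here.

\end{document}
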